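\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Symmetric powers of Kloosterman sums above the Hodge bound \\ (the sharp uniform estimate and its analogue in every rank)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Newton polygon of the $k$-th symmetric power $L$-function of the classical Kloosterman family is known to lie on or above the Hodge bound $m(m-1)$. We show that for every odd $p$ and every $k$ it lies above $\frac{p}{p-1}m(m-1)-Cm$, with $C$ an absolute constant, and that this gives the minimum over $k$ up to $O(m)$. For Kloosterman sums of any rank $n$ with $p\nmid 2n$, we show that the Hodge polygon may be contracted by the factor $1-p^{-f}$, where $f$ is the order of $p$ modulo $n$, and that this factor is best possible. The proof compares the torsion in the integral de Rham cohomology of two discs. We also prove a conjecture of Shan for $p=3$.
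\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $n\geq 2$, a finite field $\F_q$ of odd characteristic $p$, and a non-trivial additive character $\psi$ of $\F_q$. For a closed point $\bar t$ of $\mathbb G_m/\F_q$ there are algebraic integers $\pi_0(\bar t),\dots,\pi_{n-1}(\bar t)$ such that, for all $l\geq1$,
\[
\sum_{\substack{x_1,\dots,x_n\in\F_{q^{l\deg \bar t}}\\ x_1\cdots x_n=\bar t}}\psi\circ \mathrm{Tr}\,(x_1+\dots+x_n)=(-1)^{n-1}\sum_{i=0}^{n-1}\pi_i(\bar t)^l .
\]
Exactly one of them, $\pi_0(\bar t)$, is a $p$-adic unit, and it is a 1-unit. The classical Kloosterman sums are the case $n=2$. For $\bh=(h_0,\dots,h_{n-1})\in\Z_{\geq0}^n$ put $|\bh|:=\sum h_i$ and $w(\bh):=\sum ih_i$. Given $k\geq1$, let $\Sigma:=\{\bh:|\bh|=k\}$ and
\[
L(\Sym^kKl_n,T):=\prod_{\bar t}\prod_{\bh\in\Sigma}\frac1{1-\pi_0(\bar t)^{h_0}\cdots\pi_{n-1}(\bar t)^{h_{n-1}}T^{\deg\bar t}}=\sum_{m\geq0}c_mT^m .
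\]
This is a polynomial over $\Z$. Suppose $p\nmid n$, let $\omega\in\overline\F_p$ be a primitive $n$-th root of unity, and set $\Sigma^0:=\{\bh\in\Sigma:\sum h_i\omega^i=0\}$. Completing work of Robba \cite{Robba} for $n=2$, Fu and Wan \cite{FuWan} proved that
\begin{equation}\label{E: degree}
\deg L(\Sym^kKl_n,T)=\tfrac1n\left(|\Sigma|-|\Sigma^0|\right),
\end{equation}
and they asked for a lower bound for the Newton polygon that does not depend on $k$.

For $n=2$ and $p\geq5$, Haessig \cite{H17} found the first such bound, $\ord_qc_m\geq(1-\frac1{p-1})m(m-1)$. Fres\'an, Sabbah and Yu \cite{FSY} raised it to the Hodge bound $m(m-1)$ for odd $p$. Haessig \cite{H20} then obtained the Hodge bound for all $p$, showed that it is attained when $p=2$ and $k$ is odd, and proposed the problem of finding better bounds. Our first result solves this problem for every odd $p$, up to a linear term.

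\begin{theorem}\label{T: rank two}
Let $n=2$. There is an absolute constant $C$ such that, for every odd prime $p$ and all $k,m\geq1$,
\[
\ord_qc_m\geq\left(1+\frac1{p-1}\right)m(m-1)-Cm .
\]
Conversely, for every odd $p$ and every $m\geq 1$ there is a $k$ for which
\[
\ord_qc_m\leq\left(1+\frac1{p-1}\right)m(m-1)+\frac{m-1}2 .
\]
\end{theorem}

This is a special case of an estimate valid in every rank. For an integer $Y\geq1$ define
\[
r_k(Y):=\#\{(l,\bh)\in\Z_{\geq0}\times\Sigma : nl+w(\bh)<Y\}.
\]
\emph{Throughout the paper, the constants implied by $O(\cdot)$ depend only on $n$.} In particular they are independent of $p$ and $k$.

\begin{theorem}\label{T: main}
Let $p$ be odd, $n\geq2$ and $k\geq1$.
\begin{enumerate}
\item[(a)] For all $m\geq 0$ and $Y\geq1$ we have $\ord_qc_m\geq mY-r_k(Y)$.
\item[(b)] Suppose $p\nmid n$, and let $f$ be the order of $p$ in $(\Z/n\Z)^\times$. For all $m\geq 0$ and $Y\geq1$,
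\[
\ord_qc_m\geq mY-(1-p^{-f})\,r_k(Y)-O(Y^{n-1}).
\]
\item[(c)] If $m$ is the degree of the $L$-function and $Y=(n-1)k+1$, the two sides of \textup{(b)} differ by $O(Y^{n-1})$. Hence $1-p^{-f}$ cannot be replaced in \textup{(b)} by a smaller constant.
\end{enumerate}
\end{theorem}

To read this in terms of polygons, write
\[
r_k(Y)=\sum_{N<Y}\mathsf h_N(Y-N),\qquad\text{where}\qquad\sum_N \mathsf h_NT^N=\frac{1-T}{1-T^n}\sum_{\bh\in\Sigma}T^{w(\bh)}.
\]
When the $\mathsf h_N$ are non-negative, (a) says that the Newton polygon lies on or above the Hodge polygon, which has slope $N$ with multiplicity $\mathsf h_N$. Haessig and Sperber \cite{HS} proved this when $\Sigma^0$ is empty; see \cite{FSY, Qin} for the associated Hodge numbers. Part (b) is our main result. Multiplying $r_k$ by $1-p^{-f}$ amounts to contracting the Hodge polygon towards the origin by that ratio, which makes it steeper.

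The estimate passes to the infinite symmetric power $L(\Sym^{\infty,\kappa}Kl_n,T)$ for $\kappa\in\Z_p$. This is the coefficientwise limit of $L(\Sym^kKl_n,T)$ as $k$ tends to infinity in $\mathbb R$ and to $\kappa$ in $\Z_p$ \cite{H17, WY}.

\begin{corollary}\label{C: uniform}
Suppose $p\nmid 2n$. For every $k\geq1$ and every $\kappa\in\Z_p$, the $m$-th coefficient of $L(\Sym^kKl_n,T)$, and that of $L(\Sym^{\infty,\kappa}Kl_n,T)$, has $q$-adic order at least
\[
\frac{n-1}n\left(\frac{n!\,(n-1)!}{1-p^{-f}}\right)^{1/(n-1)}m^{n/(n-1)}-O(m).
\]
\end{corollary}

For $n\geq3$, Wei and Yang \cite{WY} bounded the infinite symmetric power by $1-\frac1{p-1}$ times the Hodge bound. Part (a) removes this factor, and Corollary \ref{C: uniform} replaces it asymptotically by $(1-p^{-f})^{-1/(n-1)}>1$.

In characteristic 3 we can also give the linear term. For $n=2$ and $q=3$, Haessig \cite[Theorem 1.1]{H20} showed that
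\begin{equation}\label{E: modular}
L(\Sym^kKl_2,T)=(1-T)\det(1-TU_3\mid S_{k+2}(\Gamma_1(3))).
\end{equation}
The next statement is recorded in the same paper as a conjecture of G.~Shan.

\begin{theorem}\label{T: Shan}
For every $k\geq1$, the $3$-adic Newton polygon of $\det(1-TU_3\mid S_{k+2}(\Gamma_1(3)))$ lies on or above $y=\frac12(3x^2+x)$. Thus, for $n=2$, $p=3$ and $m\geq 1$, we have $\ord_qc_m\geq\frac32m(m-1)-(m-1)$.
\end{theorem}

For overconvergent forms of weight zero this parabola is due to Smithline \cite{Smithline}, who showed that it meets the Newton polygon infinitely often. Our proof, like his, uses an explicit matrix for $U_3$. It is independent of the rest of the paper.

The proof of Theorem \ref{T: main} starts from the Bessel cohomology of Dwork \cite{Dwork} and Sperber \cite{Sperber}, with an Artin--Hasse splitting function as in \cite{H17}. Frobenius carries integral sections on a disc to integral sections on a larger disc. As in Mazur's theorem \cite{Mazur}, the relative position of the two lattices bounds the Newton polygon. We do not try to find a basis of cohomology. We keep the symmetric power lattice, whose cohomology has a great deal of torsion, and show that the Hodge bound improves by the excess of the torsion on the larger disc over that on the smaller one. This excess is measured by horizontal sections modulo $p^\nu$. These come from the solutions at infinity indexed by $\Sigma^0$, the same solutions that lower the degree in \cite{Robba, FuWan}.

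Several questions remain open. We do not know the best constant in Theorem \ref{T: rank two} for $p\geq5$; the proof shows that it is at least $\frac12$. For $n\geq3$ we do not know whether the leading constant in Corollary \ref{C: uniform} is optimal. By (c) it cannot be increased by more than the factor $\frac n2((n-1)!)^{-1/(n-1)}$, which is about $1.06$ for $n=3$ and is always below $e/2$. Finally, Theorem \ref{T: rank two} cannot be made into an asymptotic equality valid for all $k$ and $m$. For even $k$ at least $\lfloor k/2p\rfloor$ reciprocal roots equal $\pm q^{k/2}$ \cite{FuWan}, so the Newton polygon has a side of length proportional to $k$.

\section{Relative Bessel cohomology on two discs}\label{S: relative}

Rescaling the $x_i$ and $t$ shows that the $L$-function does not depend on $\psi$. Its reciprocal roots over $\F_{p^a}$ are the $a$-th powers of those over $\F_p$. We therefore assume $q=p$ from now on. A bar over a module or an element denotes reduction modulo $p$.

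Put
\[
\lambda(x):=\sum_{j\geq0}\frac{x^{p^j}}{p^j},\qquad \varphi(y):=\sum_{j\geq0}y^{p^j},\qquad G(x):=\exp\left(\frac{\lambda(px)}p-x\right).
\]
Since $p$ is odd, $G\in1+p\Z_p\langle x\rangle$. Let $y_i:=px_i$, and define
\[
A:=\Z_p\langle x_1,\dots,x_n\rangle\ \supset\ A':=\Z_p[[y_1,\dots,y_n]],\qquad z:=x_1\cdots x_n,\qquad z':=p^nz .
\]
The commuting operators $D_i:=x_i\frac{\partial}{\partial x_i}+\varphi(y_i)/p$ act on $A$, and the $pD_i$ act on $A'$. Set
\[
M:=A\Big/\sum_{i<n}(D_i-D_n)A,\qquad M':=A'\Big/\sum_{i<n}(pD_i-pD_n)A'.
\]
All the $D_i$ induce the same operator $\partial$ on $M$. It is a connection over $z\frac d{dz}$, and we also write $\partial$ for this derivation. Similarly the $pD_i$ induce an operator $p\partial$ on $M'$.

\begin{lemma}\label{L: relative}
\begin{enumerate}
\item[(a)] $M$ is free over $\Z_p\langle z\rangle$ with basis $v_i:=\partial^i(1)$, $0\leq i<n$. The natural map identifies $M'$ with the $\Z_p[[z']]$-submodule with basis $v_i':=p^iv_i$. Moreover $p\partial v'_{n-1}\in z'M'$.
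\item[(b)] There is an isomorphism $\overline M{}'\cong\F_p[[y]]$ under which $z'=y^n$, $v_i'=\varphi(y)^i$, and $p\partial$ is multiplication by $\varphi(y)$.
\item[(c)] $M$ has a basis $\hat v_i\equiv v_i \pmod p$ with $\partial\hat v_i=\hat v_{i+1}$ for $i<n-1$ and $\partial\hat v_{n-1}=z\hat v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\leq n$, the class $\partial^i(1)$ is represented by $D_1\cdots D_i(1)=p^{-i}\varphi(y_1)\cdots\varphi(y_i)$. This gives the last assertion of (a).

On $\overline A=\F_p[x_1,\dots,x_n]$, the part of $D_i-D_n$ of top degree is multiplication by $x_i-x_n$. On $\overline A{}'$, the operator $pD_i-pD_n$ is multiplication by $\varphi(y_i-y_n)$, a unit times $y_i-y_n$. Both sequences are regular. So modulo $p$ each Koszul complex resolves a free module with the stated basis, and (b) follows. Since $A$ and $A'$ are $p$-adically complete and torsion-free, the Koszul complexes themselves resolve free modules with these bases. This proves (a).

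Multiplication by $\prod G(x_i)$ is an automorphism of $A$, congruent to the identity, which turns $D_i$ into $x_i\frac\partial{\partial x_i}+x_i$. For (c), take $\hat v_i$ to be the class of $x_1\cdots x_i\prod_j G(x_j)^{-1}$.
\end{proof}

\medskip\noindent{\bf Relative Frobenius.} Let $\phi:A'\to\Z_p[[x_1,\dots,x_n]]$ be the substitution $y_i\mapsto-x_i^p$. Define
\[
\Theta(x):=G(x)\exp\lambda(x)=\exp\left(\frac{\lambda(px)+\lambda(x^p)}p\right).
\]
This lies in $1+x\Z_p[[x]]$, because the Artin--Hasse series $\exp\lambda$ does. Multiplication by $\prod\Theta(x_i)$ turns $D_i$ into $x_i\frac\partial{\partial x_i}+\phi(\varphi(y_i))$. The latter operator preserves each summand of
\[
\Z_p[[x_1,\dots,x_n]]=\bigoplus_{0\leq l_1,\dots,l_n<p}x_1^{l_1}\cdots x_n^{l_n}\phi(A'),
\]
and acts on it through the operator $l_i+pD_i$ of $A'$. Multiplying by $\prod\Theta(x_i)$ and projecting to the summands with $l_1=\dots=l_n$ therefore induces a $\Z_p\langle z\rangle$-linear map
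\[
\Phi:M\longrightarrow M^\phi:=\bigoplus_{l=0}^{p-1}z^l\phi(M')=\bigoplus_{i=0}^{n-1}\Z_p[[z]]\,\phi(v_i').
\]
It commutes with $\partial$, where $\partial(z^l\phi(g)):=z^l\phi((l+p\partial)g)$.

The coefficient of $v_0'$ in a class of $M'/z'M'$ is the constant term of any representative. Hence the coefficient of $\phi(v_0')$ in $\Phi(v_0)$ is $1$ modulo $z$. Applying $\partial^i$ and using Lemma \ref{L: relative}(a), we obtain
\begin{equation}\label{E: triangular}
\Phi(v_i)\in\phi(v_i')+\sum_{j>i}\Z_p\,\phi(v_j')+zM^\phi .
\end{equation}

\section{$\Sym^k$-cohomology}\label{S: sym}

Let $S$, $S'$ and $S^\phi$ be the $k$-th symmetric powers of $M$, $M'$ and $M^\phi$ over their respective base rings, with $\partial$ extended by the Leibniz rule. Then $S'$ is a compact subgroup of $S$, stable under $p\partial$.

We give the monomials $z^lv^\bh$ and $z'^{\,l}v'^{\,\bh}$ the \emph{weight} $nl+w(\bh)$. Thus $r_k(Y)$ counts the monomials of weight less than $Y$, and a monomial of weight $N$ in $S'$ is $p^N$ times the corresponding one in $S$. For $g\in\overline S$, let $\deg g$ be the largest weight occurring in $g$, and call the part of that weight the \emph{top form} of $g$. For $g\in\overline S{}'=S'/pS'$, let $\val g$ be the smallest weight occurring, and call the part of that weight the \emph{bottom form}.

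\subsection{Frobenius}

We again write $\Phi$ for the induced map $S\to S^\phi=\bigoplus_{l<p}z^l\phi(S')$. Define $\beta:S\to S'$ by letting $\phi(\beta g)$ be the component of $\Phi g$ with $l=0$. Then
\begin{equation}\label{E: commute}
\beta\circ\partial=p\partial\circ\beta .
\end{equation}
The operator $p\partial$ raises weights on $\overline S{}'$, so $l+p\partial$ is injective there for $0<l<p$. Consequently
\begin{equation}\label{E: Cartier}
g\in\overline S\ \text{ and }\ \partial g=0\quad\Longrightarrow\quad\Phi g=\phi(\beta g).
\end{equation}
Let $B$ be the closure of $\partial S[1/p]$ in $S[1/p]$, and put $H:=S/(S\cap B)$.

\begin{theorem}\label{T: trace}
The operator $\partial$ is injective on $S$, and
\[
L(\Sym^kKl_n,T)=\det(1-T\beta\mid H[1/p]).
\]
\end{theorem}

\begin{proof}
Choose $\pi$ with $\pi^{p-1}=-p$, and write $x_i=\pi X_i$ and $z=\pi^nt$. By Lemma \ref{L: relative}(c), $M$ is the Bessel connection of rank $n$ on the disc $|t|\leq p^{n/(p-1)}$. For odd $p$, the geometric monodromy group of the associated overconvergent isocrystal on $\mathbb G_m$ is $SL_n$ if $n$ is odd and $Sp_n$ if $n$ is even \cite[\S1.2]{XZ}. Neither group has a non-zero invariant in $\Sym^k$, so $\partial$ is injective.

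In these coordinates $\phi$ is the map $X_i\mapsto X_i^p$, and
\[
\Theta(\pi X)=\exp(\pi(X-X^p))\,G(\pi X)/G(\pi X^p)
\]
is a splitting function. The projection used to define $\Phi$ is Dwork's operator $\psi_X$ on the fibers $X_1\cdots X_n=t$. Also $\beta$ is Dwork's operator $\psi_t$ composed with $\Sym^k\Phi$, and it is completely continuous since $S'$ is compact. The Koszul complex of Lemma \ref{L: relative} remains a resolution at each Teichm\"uller point. The Dwork trace formula, applied on the fibers and then on the base (see \cite{Sperber}, \cite[\S5.1]{H17}), now gives
\[
L(\Sym^kKl_n,T)=\frac{\det(1-T\beta\mid S[1/p])}{\det(1-pT\beta\mid S[1/p])}.
\]
The map $\partial:S[1/p]\to B$ is injective with dense image, and it carries $p\beta$ to $\beta$ by \eqref{E: commute}. By the Riesz decomposition \cite{Serre}, it identifies the generalized eigenspaces for each non-zero eigenvalue. So the denominator equals $\det(1-T\beta\mid B)$.
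\end{proof}

\subsection{Torsion and the Newton polygon}

Fix $Y\geq1$. For $\nu\geq1$ define
\begin{align*}
K_\nu&:=\text{the image in $\overline S$ of }\{g\in S:\partial g\in p^\nu S\},\\
K_\nu'&:=\text{the image in $\overline S{}'$ of }\{g\in S':p\partial g\in p^\nu S'\},
\end{align*}
and
\[
d_\nu:=\dim\{g\in K_\nu:\deg g<Y\},\qquad d_\nu':=\dim K_\nu'/\{g\in K'_\nu:\val g\geq Y\}.
\]

\begin{lemma}\label{L: monotone}
We have $d_\nu\leq d_\nu'$ for all $\nu$, and $d_\nu'=0$ for large $\nu$.
\end{lemma}

\begin{proof}
By \eqref{E: commute}, $\beta K_\nu\subset K'_\nu$. Let $g\in K_\nu$ be non-zero with $\deg g<Y$. Among its monomials choose $z^lv^\bh$ with $(l,w(\bh))$ lexicographically least. By \eqref{E: triangular}, the monomial $z^l\phi(v'^{\,\bh})$ occurs in $\Phi g$. By \eqref{E: Cartier}, $p$ divides $l$ and $z'^{\,l/p}v'^{\,\bh}$ occurs in $\beta g$. Hence $\val\beta g<Y$, which proves the inequality.

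If $d_\nu'$ never vanished, compactness of $S'$ would give a non-zero element killed by $\partial$. This is excluded by Theorem \ref{T: trace}.
\end{proof}

\begin{theorem}\label{T: torsion}
For every $m\geq0$,
\[
\ord_pc_m\geq mY-r_k(Y)+\sum_{\nu\geq1}(d_\nu'-d_\nu).
\]
\end{theorem}

\begin{proof}
Let $\ell$ be the length of the image of $S'$ in $H/p^YH$. Take the matrix of $\beta$ in an orthonormal basis of $H$. Since $\beta S\subset S'$, the image of any $m\times m$ submatrix modulo $p^Y$ has length at most $\ell$. Its determinant therefore has order at least $mY-\ell$, and $\ord_pc_m\geq mY-\ell$ by Theorem \ref{T: trace}. It remains to bound $\ell$.

Write $r:=r_k(Y)$, and let $\mathsf w$ be the sum of the weights of the $r$ monomials of weight less than $Y$. For lattices $\Lambda_1,\Lambda_2$ in a finite-dimensional $\Q_p$-space, let $[\Lambda_1:\Lambda_2]$ be the order of the determinant of a linear map taking $\Lambda_1$ onto $\Lambda_2$.

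The images of the $K_\nu'$ form a decreasing flag in $\overline S{}'/\{\val\geq Y\}$. Lift a basis adapted to this flag to elements $g_1,\dots,g_r\in S'$ with
\[
p\partial g_i\in p^{\nu_i}S',\qquad\nu_i\geq0,\qquad\sum_i\nu_i=\sum_\nu d_\nu'.
\]
Their span $W'$ maps isomorphically onto $S'$ modulo terms of weight at least $Y$, and those terms lie in $p^YS$. So $W'$ has a basis congruent modulo $p^YS$ to the monomials of $S'$ of weight less than $Y$. Divide each basis element of weight $N$ by $p^N$. We obtain a lattice $W\subset S$ with $[W:W']=\mathsf w$, such that $W/pW$ maps isomorphically onto $\{g\in\overline S:\deg g<Y\}$.

Let $B_1:=S\cap\partial W[1/p]$, a saturated submodule of $S$ of rank $r$. At most $d_\nu$ elementary divisors of $\partial:W\to B_1$ are divisible by $p^\nu$, so $[B_1:\partial W]\leq\sum d_\nu$. Let $B_2\subset B_1\cap S'$ be the span of the elements $p^{1-\nu_i}\partial g_i$. Then
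\[
[B_1:B_2]=[B_1:\partial W]+[W:W']+\sum_i(1-\nu_i)\leq\mathsf w+r-\sum_\nu(d_\nu'-d_\nu).
\]
The image of $S'$ in $S/p^YS$ has length $rY-\mathsf w$. It contains the image of $B_2$, which has length at least $rY-[B_1:B_2]$ and maps to zero in $H/p^YH$. Therefore
\[
\ell\leq[B_1:B_2]-\mathsf w\leq r-\sum_\nu(d_\nu'-d_\nu).\qedhere
\]
\end{proof}

Theorem \ref{T: main}(a) follows from Lemma \ref{L: monotone} and Theorem \ref{T: torsion}.

\section{$p$-adic estimates}\label{S: estimates}

Until Section \ref{SS: three} we assume $p\nmid 2n$. We will estimate $d_\nu'-d_\nu$ when $p^\nu\leq Y$. The remaining terms may be discarded by Lemma \ref{L: monotone}.

\subsection{Horizontal sections modulo $p^\nu$}

We pass to a Kummer cover. Lift $\omega$ to an $n$-th root of unity in characteristic zero, and put $\cO:=\Z_p[\omega]$ and $\F:=\cO/p=\F_{p^f}$. Extend scalars to $\cO$ and adjoin $u$ with $u^n=z$. Put $u':=pu$ and $\phi(u'):=-u^p$, and give $u$ and $u'$ weight 1. A tilde marks the resulting objects. For example, $\tilde S=\bigoplus_{i<n}u^iS\otimes\cO$ and $\tilde S'=\bigoplus_{i<n}u'^{\,i}S'\otimes\cO$.

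The map $\beta$ is now defined by the decomposition $\tilde S^\phi=\bigoplus_{l<p}u^l\phi(\tilde S')$, on whose summands $\partial$ acts through $l/n+p\partial$. Formulas \eqref{E: commute} and \eqref{E: Cartier} continue to hold, for symmetric powers of any degree, and also after inverting $u$ and $u'$ modulo $p$. The group $\mu_n$ acts $\cO$-linearly, with $\omega$ sending $u$ to $\omega u$ and $u'$ to $\omega^pu'$. This action commutes with $\partial$ and $\beta$. Taking invariants is exact and recovers the original objects tensored with $\cO$.

Define $\rho:=p(n-1)/2$ and, for $i\in\Z/n\Z$,
\[
\epsilon_i:=\sum_{l=0}^{n-1}(\omega^iu)^lv_{n-1-l},\qquad\epsilon_i':=\sum_{l=0}^{n-1}(\omega^iu')^lv'_{n-1-l}.
\]
The next lemma is an integral form of the solutions at infinity studied by Dwork and Sperber. We prove it in Section \ref{SS: infinity}.

\begin{lemma}\label{L: infinity}
The module $M\otimes\cO\langle u,u^{-1}\rangle$ has a basis $e_i(u)=e_0(\omega^iu)$, $i\in\Z/n\Z$, with the following properties.
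\begin{enumerate}
\item[(a)] $\partial e_i=(\omega^iu+\rho/n)e_i$.
\item[(b)] For $l\geq1$, the coefficients of $u^{-l}$ in the coordinates of $e_i$ have order at least $l/((n+1)p)$. In particular the $\bar e_i$ have coordinates in $\F[u]$. Their determinant lies in $\F^\times u^{n\rho}$.
\item[(c)] The top form of $\bar e_i$ lies in $\F^\times u^{\rho-(n-1)/2}\epsilon_i$.
\item[(d)] $\Phi(\bar e_i)\in\F[[u]]^\times\phi(e'_{pi})$, where $e_i'\in\tilde M'/p\tilde M'$ has bottom form $\epsilon_i'$.
\end{enumerate}
\end{lemma}

Fix $Q=p^\nu\leq Y$ with $\nu\geq1$. Write each $\bh\in\Sigma$ as $\bj+Q\bb$ with $0\leq j_i<Q$. Let $\cT$ be the set of triples $\tau=(N,\bj,\bb)$ with
\[
\bj+Q\bb\in\Sigma^0,\qquad N\in\Z,\qquad N\equiv-\rho k\pmod{Q\Z_p}.
\]
Note that $p$ divides $N$. For $\tau\in\cT$ define
\[
g_\tau:=u^N\bar e^{\,\bj}\,v^{Q\bb},\qquad g_\tau':=\beta(u^N\bar e^{\,\bj})\,v'^{\,Q\bb},
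\]
where $\beta$ is taken on $\Sym^{|\bj|}$, and put
\[
a:=\tfrac{n-1}2|\bj|+Qw(\bb),\qquad s:=\tfrac Np+\tfrac{n-1}2|\bj|.
\]
Finally, set $N_0:=(n+1)Q$.

\begin{lemma}\label{L: basis}
\begin{enumerate}
\item[(a)] We have $\deg g_\tau=a+ps$ and $\val g_\tau'=a+s$. The top forms of the $g_\tau$ are linearly independent, and so are the bottom forms of the $g'_\tau$.
\item[(b)] If $N\geq N_0$, then $g_\tau\in\tilde K_\nu$ and $g_\tau'\in\tilde K_\nu'$.
\item[(c)] Every $g\in\tilde K_\nu$ with $\deg g<Y$ is an $\F$-linear combination of $g_\tau$ with $N\geq-n^3pQ$ and $w(\bb)<Y/Q+n^2$.
\item[(d)] The difference $\beta g_\tau-g_\tau'$ is a convergent $\F$-linear combination of $g'_{\tau_1}$ for which $(N_1,w(\bb_1))$ is lexicographically greater than $(N,w(\bb))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $p$, the $Q$-th powers of the elements of any two bases span the same module. Hence the products $\bar e^{\,\bj}v^{Q\bb}$ with $\bj+Q\bb\in\Sigma$ form a basis of the $k$-th symmetric power over $\F[u^{\pm1}]$. The same holds with $\epsilon$ in place of $\bar e$, and for the primed analogues.

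(a) Up to non-zero constants, Lemma \ref{L: infinity}(c) shows that the top form of $g_\tau$ is $u^{N+(\rho-(n-1)/2)|\bj|}\epsilon^\bj v^{Q\bb}$. Likewise Lemma \ref{L: infinity}(d) shows that the bottom form of $g_\tau'$ is $u'^{\,N/p}v'^{\,Q\bb}\prod_i(\epsilon'_{pi})^{j_i}$. These have the stated weights, and they are independent by the previous paragraph.

(b) By Nakayama's lemma, the products $e^\bj v^{Q\bb}$ form a basis over $(\cO/Q)[u^{\pm1}]$. Modulo $Q$ the elements $v_i^Q$ are horizontal and $|\bj|\equiv k$. So $n\partial$ acts on the coefficient of $e^\bj v^{Q\bb}$ by
\begin{equation}\label{E: rank one}
u\frac d{du}+n\gamma u+\rho k,\qquad\text{where }\gamma:=\sum_i j_i\omega^i.
\end{equation}
If $\gamma$ is a unit, this operator is injective, as one sees from the highest term. If $p\mid\gamma$, that is, if $\bj+Q\bb\in\Sigma^0$, it is conjugate to $u\frac d{du}+\rho k$ by $\exp(-n\gamma u)\in1+p\cO\langle u\rangle$. Thus $\exp(-n\gamma u)u^Ne^\bj$ is horizontal modulo $Q$ for $\tau\in\cT$.

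By Lemma \ref{L: infinity}(b), the pole of $e^\bj$ modulo $Q$ has order at most $(n+1)p\nu\leq N_0$. So this horizontal section has no pole when $N\geq N_0$. Multiplying it by $v^{Q\bb}$ gives $g_\tau\in\tilde K_\nu$. Applying $\beta$ to it and multiplying by $v'^{\,Q\bb}$ gives $g'_\tau\in\tilde K'_\nu$.

(c) The description of \eqref{E: rank one} shows that $g$ is a combination of the $g_\tau$. It is also a combination of monomials $u^lv^{\bj_1}v^{Q\bb_1}$ with $l\geq0$, $|\bj_1|<nQ$ and $Qw(\bb_1)<Y$. By Cramer's rule, $v^{\bj_1}$ is a form in the $\bar e_i$ whose coefficients have poles of order at most $n\rho\cdot nQ\leq n^3pQ$. Each monomial of this form is some $\bar e^{\,\bj}$ times fewer than $n$ factors $\bar e_i^{\,Q}$. Each such factor is a linear form in $v_0^Q,\dots,v_{n-1}^Q$ over $\F[u]$. Both bounds follow.

(d) By \eqref{E: Cartier},
\[
\phi(\beta g_\tau)=\Phi(u^N\bar e^{\,\bj})\prod_i(\Phi v_i)^{Qb_i},\qquad\phi(g_\tau')=\Phi(u^N\bar e^{\,\bj})\prod_i\phi(v_i')^{Qb_i}.
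\]
Modulo $p$, the matrix expressing the $(\Phi v_i)^Q$ in terms of the $\phi(v_j')^Q$ has entries in $\F_p[[z^Q]]$. By \eqref{E: triangular} it is unitriangular modulo $z^Q$.
\end{proof}

We cannot say which combinations of the $g_\tau$ with $N<N_0$ lie in $\tilde K_\nu$. Simply ignoring them would cost a factor $\log Y$ in the final error term. The next lemma avoids this loss by matching them, through Frobenius, with elements of $\tilde K_\nu'$. Define
\[
\cT^*:=\{\tau\in\cT:N\geq N_0,\ a+s<Y\leq a+ps\}.
\]

\begin{lemma}\label{L: compare}
$d_\nu'-d_\nu\geq\frac1n|\cT^*|-O(QY^{n-2}+Y^{n-1}/Q)$.
\end{lemma}

\begin{proof}
Let $V:=\{g\in\tilde K_\nu:\deg g<Y\}$ and $V':=\tilde K_\nu'/\{\val\geq Y\}$. Their $\mu_n$-invariants have dimensions $d_\nu$ and $d_\nu'$ over $\F$. By Lemma \ref{L: basis}(a),(b), the $g_\tau$ with $N\geq N_0$ and $a+ps<Y$ form a basis of a subspace $V_0\subset V$. Likewise the $g_\tau'$ with $N\geq N_0$ and $a+s<Y$ form a basis of a subspace $V_0'\subset V'$. By Lemma \ref{L: basis}(d), $\beta$ induces a map $V/V_0\to V'/V_0'$. We first bound its kernel.

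Let $g\in V\setminus V_0$ represent an element of the kernel, and expand $\beta g=\sum\xi_\tau g_\tau'$. Independence of the bottom forms gives $\xi_\tau=0$ whenever $N<N_0$ and $a+s<Y$. Among the $g_\tau$ occurring in $g$, choose one with $(N,w(\bb))$ least. Then $N<N_0$, and $\xi_\tau\neq0$ by Lemma \ref{L: basis}(d). By Lemma \ref{L: basis}(c), this $\tau$ lies in
\[
\cT_1:=\{\tau\in\cT:-n^3pQ\leq N<N_0,\ w(\bb)<Y/Q+n^2,\ a+s\geq Y\}.
\]
So the linear map $g\mapsto(\xi_\tau)_{\tau\in\cT_1}$, which vanishes on $V_0$, is injective on the kernel. In $\cT_1$ there are $O(p)$ choices of $N$ and at most $Q^{n-1}/p$ choices of $\bj$. Also $w(\bb)=Y/Q+O(1)$, and $b_0$ is determined by the other data, so there are $O((Y/Q)^{n-2})$ choices of $\bb$. The kernel therefore has dimension $O(QY^{n-2})$.

The element $\omega\in\mu_n$ acts on both $g_\tau$ and $g_\tau'$ by rotating $\bj$ and multiplying by $\omega^N$. Since $s>0$ when $N\geq N_0$, the representation $V_0'$ is isomorphic to $V_0\oplus V^*$, where $V^*$ has basis $\{g'_\tau:\tau\in\cT^*\}$. Taking invariants gives
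\[
d_\nu'-d_\nu\geq\dim(V^*)^{\mu_n}-O(QY^{n-2}).
\]
Consider an orbit of pairs $(\bj,\bb)$ whose stabilizer has order $e$. It contributes to $\dim(V^*)^{\mu_n}$ the number of its values of $N$ that are divisible by $e$. Its values of $N$ are consecutive terms of a progression with difference prime to $n$. The contribution is therefore $\frac1n$ times the number of triples of $\cT^*$ over the orbit, exactly if $e=1$ and up to $O(1)$ otherwise. If $e>1$, then two entries of $\bj$ are equal, and also $|\bj|\equiv k\pmod Q$. There are $O(Q^{n-2}(Y/Q)^{n-1})$ such pairs with $a<Y$.
\end{proof}

\subsection{Counting}

Let $\cN(X)$ and $\cN^0(X)$ be the numbers of $\bh$ with $w(\bh)<X$ in $\Sigma$ and in $\Sigma^0$. The following lemma is proved in Section \ref{SS: lattice}.

\begin{lemma}\label{L: lattice}
For $X\geq1$ we have $\cN^0(X)=p^{-f}\cN(X)+O(X^{n-2})$.
\end{lemma}

Write $x_+:=\max(x,0)$. Since $r_k(Y)=\sum_{\bh\in\Sigma}\lceil(Y-w(\bh))_+/n\rceil$, summing the lemma over $1\leq X\leq Y$ gives
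\begin{equation}\label{E: Riesz}
\sum_{\bh\in\Sigma^0}(Y-w(\bh))_+=np^{-f}r_k(Y)+O(Y^{n-1}).
\end{equation}
The lemma also gives, for $p\leq Z=O(Y)$,
\begin{equation}\label{E: window}
\#\{\bh\in\Sigma^0:|w(\bh)-Y|\leq Z\}=O(ZY^{n-2}/p).
\end{equation}
For $\nu\geq0$, let $Y+p^\nu\eta_\nu$ be the least integer $\geq Y$ that is congruent to $k(n-1)/2$ modulo $p^\nu\Z_p$. Thus $0\leq\eta_\nu<1$.

\begin{lemma}\label{L: count}
For $\nu\geq1$ and $Q=p^\nu\leq Y$,
\begin{multline*}
|\cT^*|=(p^{1-\nu}-p^{-\nu})\,np^{-f}r_k(Y)+(\eta_{\nu-1}-\eta_\nu)\,\cN^0(Y)\\
+O\big(p^{1-\nu}Y^{n-1}+\min(Y,pQ)\,Y^{n-2}\big).
\end{multline*}
\end{lemma}

\begin{proof}
The number $a$ depends only on $\bh=\bj+Q\bb$, and $|a-w(\bh)|\leq n^2Q$. The inequalities $a+s<Y\leq a+ps$ force $s>0$ and $a<Y$.

We first remove the condition $N\geq N_0$. Suppose that $\tau$ satisfies these inequalities but $N<N_0$. Then $0<s=O(Q)$, so $0<Y-a=O(\min(Y,pQ))$. For each $\bh$ there are $O(p)$ such values of $s$, because $s$ moves in steps of $Q/p$. By \eqref{E: window}, the number of these triples is $O(\min(Y,pQ)Y^{n-2})$.

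Now fix $\bh\in\Sigma^0$ with $a<Y$, and let $N$ run through its class modulo $Q$. Then $a+ps$ runs through the integers congruent to $k(n-1)/2$ modulo $p^\nu$, and $a+s$ runs through those congruent to $k(n-1)/2$ modulo $p^{\nu-1}$. The least $s$ with $a+ps\geq Y$ is $(Y+p^\nu\eta_\nu-a)/p$. The least $s$ with $a+s\geq Y$ is $Y+p^{\nu-1}\eta_{\nu-1}-a$. So the number of $s$ with $a+s<Y\leq a+ps$ is exactly
\begin{equation}\label{E: exact}
(p^{1-\nu}-p^{-\nu})(Y-a)+\eta_{\nu-1}-\eta_\nu .
\end{equation}

It remains to sum over $\bh$. By \eqref{E: window}, the number of $\bh\in\Sigma^0$ with $a<Y$ is $\cN^0(Y)+O(QY^{n-2})$. Next, rotating $\bj$ with $\bb$ fixed preserves $\Sigma^0$ and $a$, and the average of $w(\bh)$ over an orbit is exactly $a$. Hence $(Y-a)_+$ and $(Y-w(\bh))_+$ have the same sum over each orbit with $|a-Y|>n^2Q$. Using \eqref{E: window} for the other orbits, we get
\[
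\sum_{\bh\in\Sigma^0}(Y-a)_+=\sum_{\bh\in\Sigma^0}(Y-w(\bh))_++O(Q^2Y^{n-2}/p).
\]
Together with \eqref{E: Riesz} and \eqref{E: exact}, this proves the lemma.
\end{proof}

\subsection{Proofs of the main estimates}

\begin{proof}[Proof of Theorem \ref{T: main}]
Part (a) was proved in Section \ref{S: sym}. For (b), define $\sigma\geq0$ by $p^\sigma\leq Y<p^{\sigma+1}$, and sum Lemmas \ref{L: compare} and \ref{L: count} over $1\leq\nu\leq\sigma$. The error terms are bounded by geometric series with total $O(Y^{n-1})$. The terms involving $\eta_\nu$ telescope, and $\cN^0(Y)=O(Y^{n-1})$. Using Lemma \ref{L: monotone} for $\nu>\sigma$, we find
\[
\sum_{\nu\geq1}(d_\nu'-d_\nu)\geq(1-p^{-\sigma})\,p^{-f}r_k(Y)-O(Y^{n-1}).
\]
Since $p^{-\sigma-f}r_k(Y)\leq r_k(Y)/Y=O(Y^{n-1})$, part (b) follows from Theorem \ref{T: torsion}.

Take $m$ and $Y$ as in (c). By Deligne's theorem \cite{Deligne}, each reciprocal root has complex absolute value at most $p^{Y/2}$. As $c_m$ is a non-zero integer, $\ord_pc_m\leq mY/2$. On the other hand, $w<Y$ on $\Sigma$, with mean value $(Y-1)/2$. Hence $r_k(Y)=|\Sigma|Y/2n+O(Y^{n-1})$. By \eqref{E: degree} and Lemma \ref{L: lattice}, $m=(1-p^{-f})|\Sigma|/n+O(Y^{n-2})$. So the right side of (b) is $mY/2+O(Y^{n-1})$. The last assertion follows because $r_k(Y)$ has order of magnitude $Y^n$ here.
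\end{proof}

\begin{proof}[Proof of Corollary \ref{C: uniform}]
Counting monomials in variables of weights $1,\dots,n$ gives $r_k(Y)\leq Y^n/n!^2+O(Y^{n-1})$. For $m\geq1$ let
\[
Y_0:=\left(\frac{n!\,(n-1)!\,m}{1-p^{-f}}\right)^{1/(n-1)},
\]
and apply Theorem \ref{T: main}(b) with $Y=\lceil Y_0\rceil$. We have $Y^{n-1}=O(m)$ and $(1-p^{-f})Y_0^n/n!^2=mY_0/n$. Therefore $\ord_pc_m\geq\frac{n-1}nmY_0-O(m)$. The bound is independent of $k$, so it holds for the infinite symmetric powers as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: rank two}]
The lower bound is Corollary \ref{C: uniform} with $n=2$, where $f=1$. For the converse, take $k=2h-1$. By \eqref{E: degree}, the degree is
\[
m=h-\left\lfloor\frac{2h-1+p}{2p}\right\rfloor .
\]
Every $m\geq1$ arises in this way, and $h\leq\frac p{p-1}m+\frac12$. One reciprocal root equals $1$ \cite{Robba, FuWan}, and the others have absolute value at most $p^h$. Hence $\ord_pc_m\leq h(m-1)$, as required.
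\end{proof}

When $h\equiv\frac{p-1}2\pmod p$ in the last proof, we have $h=\frac p{p-1}m-\frac12$. This shows that $C\geq\frac12$ for every odd $p$, so the linear term cannot be omitted.

\subsection{Characteristic three}\label{SS: three}

\begin{proof}[Proof of Theorem \ref{T: Shan}]
Let $\mathsf q$ be the parameter at the cusp $\infty$, and write $F^*(\mathsf q):=F(\mathsf q^3)$. We use the cubic theta functions
\[
\theta_a:=\sum_{i,j\in\Z}\mathsf q^{i^2+ij+j^2},\qquad\theta_b:=\eta^3/\eta^*,\qquad\theta_c:=3(\eta^*)^3/\eta,
\]
where $\eta$ is Dedekind's function. By \cite{BBG} they satisfy
\[
\theta_a^3=\theta_b^3+\theta_c^3,\qquad\theta_a=\theta_a^*+2\theta_c^*,\qquad\theta_b=\theta_a^*-\theta_c^*.
\]
Put $t:=\theta_c^3/(27\theta_b^3)$, $s:=\theta_c^*/(3\theta_b)$ and $R:=1+9s+27s^2$. Both $t$ and $s$ are of the form $\mathsf q+\cdots$, and the identities above give
\[
t=sR,\qquad t^*=\frac{s^3}R,\qquad\frac{\theta_a}{\theta_a^*}=\frac{1+9s}{1+3s},\qquad\left(\frac{\theta_b^*}{\theta_b}\right)^3=R,\qquad\frac{dt^*}{3t^*}=\frac{(1+3s)^2}R\frac{ds}s.
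\]
Write $k+2=3l+\varepsilon$ with $\varepsilon\in\{0,1,2\}$, and let $E:=\theta_a^\varepsilon\theta_b^{3l}$. The forms $Et^j$ with $1\leq j<l$ are a basis of $S_{k+2}(\Gamma_1(3))$, which has dimension $l-1$. We have $U_3(Et^j)=E\cdot U_3(t^jE/E^*)$.

For any power series $F$, the coefficient of $t^i$ in $U_3F$ is
\[
\operatorname{Res}\,(U_3F)\,t^{-i}\frac{dt}t=\operatorname{Res}\,F\,(t^*)^{-i}\frac{dt^*}{3t^*}.
\]
So the entry $u_{ij}$ of the matrix of $U_3$ is the coefficient of $s^{3i-j}$ in
\[
(1+9s)^\varepsilon(1+3s)^{2-\varepsilon}R^{\,i+j-l-1}.
\]
The coefficient of $s^N$ has order at least $3N/2$ in each of $R$, $R^{-1}$ and $1+9s$. In $1+3s$ it has order at least $(3N-1)/2$. Therefore $\ord_3u_{ij}\geq\frac32(3i-j)-1$. A principal minor with index set $I$ of size $x$ thus has order at least
\[
\sum_{i\in I}(3i-1)\geq\tfrac12(3x^2+x).
\]
The bound for $c_m$ follows from \eqref{E: modular}.
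\end{proof}

\section{Deferred proofs}

\subsection{Proof of Lemma \ref{L: infinity}}\label{SS: infinity}

\noindent{\bf An integral asymptotic series.} For real $u>0$ and $z=u^n$, consider
\[
I(u):=\int_{x_1\cdots x_n=z,\ x_i>0}e^{-x_1-\dots-x_n}\,\frac{dx_1}{x_1}\cdots\frac{dx_{n-1}}{x_{n-1}}.
\]
It satisfies $(-\partial)^nI=zI$. Put $x_i=u(1+\xi_i)$ for $i<n$. Then $(x_1+\dots+x_n)/u$ is a power series over $\Z$ that begins $n+\sum_{i\leq j}\xi_i\xi_j$, with Hessian determinant $n$. Since $2n$ is a unit in $\Z_{(p)}$, we may diagonalize and complete the square repeatedly. This gives a formal change of variables over $\Z_{(p)}$ which turns the series into $n+\sum\gamma_i\xi_i^2$, with $\gamma_i\in\Z_{(p)}^\times$. The density of the measure becomes a unit of $\Z_{(p)}[[\xi]]$.

Laplace's method now yields an expansion
\[
I(u)\sim\text{const}\cdot e^{-nu}u^{-(n-1)/2}J(u),\qquad J(u)=\sum_{l\geq0}\alpha_lu^{-l},\qquad\alpha_0=1.
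\]
Here $\alpha_l$ is a $\Z_{(p)}$-linear combination of the Gaussian moments $\prod_i(\frac12)_{l_i}$ with $\sum l_i=l$, where $(\frac12)_l$ is the rising factorial. Since $\ord_p(\frac12)_l\geq\lfloor l/p\rfloor$, we have
\begin{equation}\label{E: decay}
\ord_p\alpha_l\geq\max(0,\ l/p-n).
\end{equation}
The expansion may be differentiated term by term. Hence $(-\nabla)^nJ=zJ$, where $\nabla:=\partial-u-\frac{n-1}{2n}$. By \eqref{E: decay}, this identity holds in $\Z_p\langle u,u^{-1}\rangle$.

\medskip\noindent{\bf The basis.} Using Lemma \ref{L: relative}(c), define
\[
\hat e:=\sum_{i=0}^{n-1}\big((-\nabla)^iJ\big)\,\hat v_{n-1-i}.
\]
A telescoping sum gives $\partial\hat e=(u+\frac{n-1}{2n})\hat e$. Modulo $p$, the top form of $\hat e$ is $\epsilon_0$. Let $\Delta$ be the determinant of the vectors $\hat e(\omega^iu)$ in the basis $\hat v_i$. It satisfies $\partial\Delta=\frac{n-1}2\Delta$, so it is a constant times $u^{n(n-1)/2}$. The leading terms show that this constant is, up to sign, the Vandermonde determinant of the $\omega^i$, which is a unit. So these vectors form a basis.

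Let $\delta\geq0$ be the least integer such that $u^\delta\hat e$ has no pole at $u=0$ modulo $p$, and put $e_0:=u^\delta\hat e$. For $l\geq1$, the coefficients of $u^{-l}$ in $e_0$ have order at least
\[
\max(1,\ l/p-n)\geq l/((n+1)p).
\]
This estimate is unaffected by the change of basis from $\hat v_i$ to $v_i$. Parts (a), (b) and (c) will therefore follow once we know that $\delta=\rho-\frac{n-1}2$.

\medskip\noindent{\bf Frobenius.} We identify $\Phi(\bar e_0)$ through the $p$-curvature, in the manner of Katz \cite{Katz}. In characteristic $p$, the operator $\Psi:=\partial^p-\partial$ is linear over the ring of functions and commutes with $\Phi$. We have $\partial\bar e_0=g\bar e_0$ with $g\in u+\F_p$. Jacobson's formula then gives
\[
\Psi\bar e_0=(g^p+\partial^{p-1}g-g)\,\bar e_0=u^p\bar e_0 .
\]
By Lemma \ref{L: relative}(b), $\Psi$ acts on $\phi(\overline M{}')$ through multiplication by $\varphi(y)^p-\varphi(y)=-y$. Put
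\[
e_i':=\sum_{l=0}^{n-1}(\omega^iu')^ly^{n-1-l}.
\]
Its bottom form is $\epsilon'_i$, and $ye_i'=\omega^iu'e_i'$. Thus the $\phi(e_i')$ are eigenvectors of $\Psi$ with the distinct eigenvalues $\omega^iu^p$, and $\Phi(\bar e_0)$ is proportional to $\phi(e_0')$.

By \eqref{E: triangular}, $\Phi$ is invertible over $\F[[u]]$. Neither $\bar e_0$ nor $\phi(e_0')$ is divisible by $u$, so the ratio is a unit of $\F[[u]]$. Applying $\mu_n$ gives (d).

Finally, compare orders of vanishing at $u=0$ of the determinants of the two sides of (d). This gives
\[
n\delta+\frac{n(n-1)}2=p\cdot\frac{n(n-1)}2,
\]
so $\delta=\rho-\frac{n-1}2$. \qed

\subsection{Proof of Lemma \ref{L: lattice}}\label{SS: lattice}

After eliminating $h_0$, we are counting the points of $\Z^{n-1}$ in the polytope
\[
h_i\geq0,\qquad h_1+\dots+h_{n-1}\leq k,\qquad\sum ih_i<X,
\]
which lies in $[0,X]^{n-1}$. The condition defining $\Sigma^0$ becomes $k+\sum_{i\geq1}h_i(\omega^i-1)=0$ in $\F$. The elements $\omega^i-1$ span $(\omega-1)\F=\F$ over $\F_p$. Hence every cube of side $p$ contains exactly $p^{n-1-f}$ solutions.

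Suppose $X\geq p$, and tile $\Z^{n-1}$ by such cubes. The boundary of the polytope meets $O((X/p)^{n-2})$ of them. Each of these contributes at most $p^{n-1-f}\leq p^{n-2}$ to $|\cN^0(X)-p^{-f}\cN(X)|$, and the other cubes contribute nothing.

Suppose $X<p$. Then the condition determines $h_1$ from the other coordinates, so $\cN^0(X)=O(X^{n-2})$. Also $p^{-f}\cN(X)=O(X^{n-1}/p)=O(X^{n-2})$. \qed

\end{document}
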